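\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Tr{{\rm Tr}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\xp{x_{\parallel}}
\def\xt{x_{\perp}}
\def\bxp{\bar x_{\parallel}}
\def\bxt{\bar x_{\perp}}
\def\Yin{Y^{\rm in}}
\def\Yout{Y^{\rm out}}
\def\cL{{\cal L}}
\def\cP{{\cal P}}
\def\cK{{\cal K}}

\begin{document}

\begin{center}
{\large\bf Doubly Periodic Instantons without Radial Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We carry out the inverse Nahm transform for all charge one $SU(N)$
instantons on $\T^2\times\R^2$ that lack radial symmetry. The zero modes
and the gauge potential are given by series of integrals with elementary
kernels. The series converge geometrically, with an explicit error bound,
and no parameter has to be large or small. The method is to cut the dual
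torus into strips on which the Weyl equation is free; the strips are joined
by a unitary scattering operator. For $SU(2)$ four strips suffice, and the
radial solutions are recovered as a limit. For large Higgs residue we find
the $SU(2)$ action density up to exponentially small errors. It has four
vortex-like cores, whose profile and height are determined.
\end{abstract}

\section{Introduction}

Much of what is known about the substructure of periodic instantons comes
from one exact solution. The charge one caloron \cite{LL,KvB} can be written
down at every point and for all values of its parameters, and its monopole
constituents can then be read off from the action density. For instantons
with two periods the general theory is well developed. Jardim \cite{J}
constructed them from singular solutions of the Hitchin equations on the
dual torus, Biquard and Jardim \cite{BJ} studied their asymptotics and moduli,
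and Mochizuki \cite{M} extended the Nahm correspondence to all solutions of
finite action. This theory does not supply formulae for the gauge field.

At charge one the Nahm data are abelian and explicit, so the only obstacle is
a Weyl equation on the dual torus. Ford and Pawlowski \cite{FP}, building on
\cite{FPTW}, considered the nine parameter family of $SU(2)$ data. They set
the residue $\alpha$ of the Higgs field to zero, which makes the instanton
radially symmetric in $\R^2$, and solved the Weyl equation on the
two-dimensional slice over the origin of $\R^2$. There they found two
instanton cores. For $\alpha\neq0$ they had no solution at any point, and
they left both the zero modes and the constituents as open problems. Recently
Hayashi and Tanizaki \cite{HT} expressed the charge one $SU(N)$ field through
a Green's function on the dual torus, assuming a scaling form for its
divergences. They evaluated it in the far field of a strongly anisotropic
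torus and found a chain of monopoles.

Here we solve the Weyl equation for every non-constant Higgs field. The point
of $\T^2\times\R^2$, the periods, the fluxes and the rank $N$ are arbitrary,
and the Higgs field may have poles of any order. The results are the zero
modes (\ref{modes}) and the potential (\ref{potential}), which is built from
the $N\times N$ matrix (\ref{J}). To our knowledge these instantons have not
been constructed explicitly before, even for $SU(2)$.

Several ingredients are borrowed. The change of variable that makes the Weyl
equation free was used by Cecotti and Vafa for Landau--Ginzburg quantum
mechanics \cite{CV}; see also \cite{BC}, and \cite{CGV} for the link with the
Nahm transform. Computing norms from local expansion coefficients is a method
of Sato, Miwa and Jimbo \cite{SMJ}, applied on the cylinder in \cite{L}.
Multiple diffraction series based on Sommerfeld's solution appear in
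\cite{St,HaT}, and strip decompositions are classical \cite{Str,B}. Our
contribution is to organise the diffraction series by strips. Each step is
then a unitary operator followed by a strict contraction, which is why the
series always converges.

Section 2 sets up the Nahm transform and section 3 describes the strips. The
zero modes are obtained in section 4 and the gauge potential in section 5.
Section 6 specialises to $SU(2)$, and section 7 discusses constituents. The
longer computations are in three appendices.

\section{Nahm Data for Charge One}

We use the coordinates of \cite{FP}. Thus $x_1,x_2$ have periods $L_1,L_2$,
$\xp=x_1+ix_2$ and $\xt=x_0+ix_3$. On the dual torus $y=z_1+iz_2$ has periods
$2\pi/L_1$ and $2\pi i/L_2$, and $x\cdot z=x_1z_1+x_2z_2$. The Nahm data
consist of a finite subset $\cP$ of the dual torus, a flat anti-hermitian
$U(1)$ potential $\hat A$ on its complement, and an elliptic function $h(y)$,
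the Higgs field, whose poles lie in $\cP$. A point of $\cP$ where $h$ is
regular will be called a \emph{bare flux}; the holonomy around it is assumed
to be non-trivial. With
\[
\nabla=d+\hat A-i\,x\cdot dz,\qquad m(y)=\xt+h(y),
\]
the zero modes are the square-integrable solutions, away from $\cP$, of
\begin{equation}\label{weyl}
2\nabla_{\bar y}\psi_1+m\psi_2=0,\qquad
2\nabla_{y}\psi_2+\bar m\psi_1=0 .
\end{equation}
If $P(x)$ is the orthogonal projector onto them, the instanton is the
connection $P\,d$ on the bundle of zero modes.

These data are the rank one wild harmonic bundles of \cite{M}. By the
equivalence proved there, they yield instantons of finite action and unit
charge, and up to flat summands they yield all of them. We use that theorem
only to identify our solutions. A constant $h$ gives an instanton that is
radially symmetric about $\xt=-h$. From now on $h$ is non-constant.

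Some standard facts will be needed. For smooth $u$ vanishing near $\cP$ put
\[
D_1u=(mu,\,-2\nabla_{\bar y}u),\qquad D_2u=(-2\nabla_yu,\,\bar mu).
\]
The two equations (\ref{weyl}) read $D_2^\dagger\psi=0$ and
$D_1^\dagger\psi=0$. Since $\nabla$ is flat and $m$ is holomorphic, $D_1$ and
$D_2$ have orthogonal ranges, and
\begin{equation}\label{gap}
\|D_1u\|^2=\|D_2u\|^2=\|\nabla u\|^2+\|mu\|^2\geq\epsilon_0\|u\|^2 .
\end{equation}
By the inequality $|\nabla u|\geq|d|u||$ we may take for $\epsilon_0>0$ the
lowest eigenvalue of $-\partial_{z_1}^2-\partial_{z_2}^2+\min(1,|m|^2)$ on
the torus. Let $D_x$ be the closure of $(D_1,D_2)$. Changing $x$ adds a
constant matrix to it, so $D_{x'}=(1+T)D_x$ with $T$ linear in $x'-x$ and
$\|T\|\leq|x'-x|/\sqrt{\epsilon_0}$. Hence $P$ is real analytic, and its
derivatives are bounded in terms of $\epsilon_0$ alone. The operator
$D^\dagger D$ is a multiple of the $2\times2$ unit matrix, and self-duality
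follows as in \cite{BvB}:
$F_{\xp\xt}=0=F_{\xp\bxp}+F_{\xt\bxt}$. The trace of $F$ is a
square-integrable harmonic form and therefore vanishes.

\section{Strips}

In (\ref{weyl}) the function $m$ acts as a position dependent mass. It can be
made constant by a conformal map \cite{CV}. Choose an angle $\beta$ and set
\begin{equation}\label{W}
dW=e^{i\beta}m\,dy,\qquad \psi_1=mf,\qquad \psi_2=e^{-i\beta}\bar m\,g .
\end{equation}
In a local unit frame that is covariantly constant for $\nabla$ we get
\begin{equation}\label{free}
g=-2\partial_{\bar W}f,\qquad f=-2\partial_Wg,\qquad
\|\psi\|^2=\int d^2W\,\bigl(|f|^2+|g|^2\bigr),
\end{equation}
where $d^2W=|m|^2d^2z$. This is the free Dirac equation of unit mass in the
flat metric $|dW|^2$. In that metric the poles of $h$ are infinitely far away.

We call the zeroes of $m$ and the bare fluxes \emph{vertices}. If $m$
vanishes to order $n_v-1\geq0$ at a vertex, the cone angle there is
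$2\pi n_v$. It is enough to solve (\ref{free}) away from the vertices, since
a square-integrable solution of (\ref{weyl}) cannot have an isolated
singularity at a point outside $\cP$.

Curves of constant $\re W$ are called vertical, with $\im W$ increasing
upwards. The angle $\beta$ is \emph{admissible} if no vertical segment has
vertices at both ends. There are only countably many straight segments
between vertices, so all but countably many angles are admissible. We use the
following known fact (\cite{Str}; \cite{B}, section 3.3). \emph{If a
meromorphic one-form on a torus has a pole and no vertical segment joins two
of its zeroes, equal or not, then the vertical rays leaving the zeroes all
run into poles. They cut the surface into finitely many infinite vertical
strips and half-planes, with one zero on each boundary line.} Half-planes
occur only at multiple poles. The vertical line through a bare flux merely
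divides one of these regions in two. Because the rays end in poles, an
admissible angle and the pattern of regions persist under small changes of
$x$, provided no vertex splits.

Fix an admissible $\beta$ and label the upward rays by $j=1,\dots,n$, where
$n=\sum_v n_v$. The two sectors of angle $\pi$ on either side of ray $j$ form
\emph{sheet} $j$. On it we write
\[
W-W_j=re^{i\varphi},\qquad -\tfrac\pi2<\varphi<\tfrac{3\pi}2,
\]
and we choose a covariantly constant unit frame. Let $f_j$ be the component
of $f$ in this frame. For small $r$ the $f_j$ form a $\C^n$-valued function.
Continuing past $\varphi=3\pi/2$ leads to the next sheet of the same vertex,
so
\begin{equation}\label{U}
f(r,\varphi+2\pi)=U^{-1}f(r,\varphi),\qquad U=e^{2\pi i\nu}.
\end{equation}
Here $U$ is a permutation matrix decorated with phases, and $\nu$ is
hermitian with spectrum in $[0,1)$. Let $V\subset\C^n$ be the range of $\nu$.
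At a given vertex the eigenvalues of $U$ are the $n_v$-th roots of a phase,
and this phase is $1$ unless the vertex is a bare flux. Consequently
\[
N:=\dim V=\deg h+\hbox{number of bare fluxes},
\]
where $\deg h$ counts the poles with multiplicity.

Each strip has a sheet $j$ on its left boundary and a sheet $j'$ on its right
boundary. Its \emph{diagonal} is the segment across it from the one vertex to
the other. The strip carries a period $Z$ and a phase $\chi$, defined by
\begin{equation}\label{Z}
Z=W_{j'}-W_j=e^{i\beta}\int_{\rm diagonal}(\xt+h)\,dy,\qquad
f_{j'}=\chi f_j\quad\hbox{in the strip}.
\end{equation}
Thus $\chi$ is the parallel transport of $\nabla$ along the diagonal. Both
numbers depend only on the homotopy class of that path. The width of the
strip is $\re Z$, and we denote the smallest width by $\delta>0$.

\section{Nahm Zero Modes}

The elementary solutions of $4\partial_W\partial_{\bar W}f=f$ are
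\[
e_\theta(W)=\exp\Bigl[-\tfrac12\bigl(We^{-\theta}+\bar We^{\theta}\bigr)\Bigr]
=\exp\bigl[-\re W\cosh\theta+i\,\im W\sinh\theta\bigr],\qquad\theta\in\R .
\]
The wave $e_\theta(W)$ decays to the right and $e_\theta(-W)$ decays to the
left. Their amplitudes on the $n$ sheets form a pair
$Y=(p(\theta),q(\theta))$ with values in $\C^n\oplus\C^n$. We introduce four
operations on amplitudes.

The first, $X$, carries waves across the strips. For every strip from $j$ to
$j'$ the pair $(p',q')=X(p,q)$ has the components
\begin{equation}\label{X}
p'_{j'}(\theta)=\chi\,e_\theta(Z)\,p_j(\theta),\qquad
q'_{j}(\theta)=\bar\chi\,e_\theta(Z)\,q_{j'}(\theta).
\end{equation}
Any remaining components, which belong to half-planes, are zero. The second,
$S$, scatters waves at the vertices. It is the convolution operator that
multiplies the Fourier mode $e^{ik\theta}$ by
\begin{equation}\label{S}
S(k)=\frac1{e^{2\pi k}-U}
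\begin{pmatrix}U(e^{2\pi k}-1)&(U-1)e^{\pi k}\\
(U-1)e^{\pi k}&e^{2\pi k}-1\end{pmatrix}.
\end{equation}
The last two turn a vector $a\in V$ into an amplitude and back:
\begin{equation}\label{ER}
Ea=\tfrac12e^{-\nu\theta}\bigl(a,\;e^{-i\pi\nu}a\bigr),\qquad
R(p,q)=-\frac{2\sin\pi\nu}{\pi}\int d\theta\,e^{\nu\theta}
\bigl(e^{i\pi\nu}p+q\bigr).
\end{equation}
Our main result is the following.

\medskip\noindent{\bf Theorem 1.} {\it Take any $x\in\T^2\times\R^2$ and any
admissible $\beta$. For $a\in V$ put
\begin{equation}\label{Y}
\Yin=\sum_{l=0}^\infty(XS)^lXEa,\qquad \Yout=Ea+S\Yin .
\end{equation}
On the regions to the right and to the left of ray $j$ put, respectively,
\begin{equation}\label{modes}
\begin{aligned}
f_j&=\int d\theta\,\bigl[p^{\rm out}_j\,e_\theta(W-W_j)
+q^{\rm in}_j\,e_\theta(W_j-W)\bigr],\\
f_j&=\int d\theta\,\bigl[p^{\rm in}_j\,e_\theta(W-W_j)
+q^{\rm out}_j\,e_\theta(W_j-W)\bigr].
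\end{aligned}
\end{equation}
With $g=-2\partial_{\bar W}f$, equation (\ref{W}) then gives a zero mode, and
every zero mode arises from exactly one $a$. Its norm is
\begin{equation}\label{J}
\|\psi\|^2=a^\dagger\frac{\pi^2}{\sin\pi\nu}\,J\,a,\qquad
J=1+\sum_{l=0}^\infty R\,(XS)^lXE .
\end{equation}
The sum in (\ref{Y}) converges in $L^2(d\theta)$ with ratio at most
$e^{-\delta}$, and for $l\geq1$
\begin{equation}\label{bound}
\|R\,(XS)^lXE\|\leq\frac4\pi\,K_2(2\delta)\,e^{-(l-1)\delta},
\end{equation}
where $K_\mu$ denotes the modified Bessel function.}

\medskip
We begin the proof with convergence. On an eigenspace of $U$ one has
\[
|e^{2\pi k}-U|^2=(e^{2\pi k}-1)^2+|U-1|^2e^{2\pi k},\qquad
U(\bar U-1)+(U-1)=0 .
\]
The rows of (\ref{S}) are therefore orthonormal, and $S$ is unitary on
$L^2(d\theta)$. On the other hand $|XY|\leq e^{-\delta\cosh\theta}|Y|$
pointwise, so $\|XS\|\leq e^{-\delta}$. The maps $E$ and $R$ are unbounded,
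but they always stand next to a factor $X$. From
$\int d\theta\,e^{\pm2\nu\theta-2\delta\cosh\theta}=2K_{2\nu}(2\delta)
\leq2K_2(2\delta)$ we get
\[
\|XE\|^2\leq K_2(2\delta),\qquad \|RX\|^2\leq\frac{16}{\pi^2}K_2(2\delta).
\]
This proves convergence and (\ref{bound}).

Next we check that (\ref{modes}) is a zero mode. By (\ref{Y}),
$\Yin=X\Yout$. Since $e_\theta(W+Z)=e_\theta(W)e_\theta(Z)$, this says that
the two expressions which (\ref{modes}) offers on each strip agree. On a
strip $f$ is thus the sum of the two waves emitted from its boundaries. For
complex $\mu$ and $|\varphi|<\pi/2$ a shift of the contour gives
\begin{equation}\label{bessel}
\int d\theta\,e^{-\mu\theta}e_\theta(re^{i\varphi})=2K_\mu(r)e^{-i\mu\varphi}.
\end{equation}
Hence the part $Ea$ of $\Yout$ produces $K_\nu(r)e^{-i\nu\varphi}a$ on both
halves of the sheets. This function is smooth across the rays and obeys
(\ref{U}). Applying $-2\partial_{\bar W}$ to it gives
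$K_{1-\nu}(r)e^{i(1-\nu)\varphi}a$. Both are square integrable, because
$0<\nu<1$ on $V$.

The remaining amplitudes, $\Yin$ and $S\Yin$, are in $L^2$. Appendix A shows
that an $L^2$ amplitude gives a wave in the Sobolev space $H^1$ of the
half-plane in which it decays. It also shows that incoming amplitudes $Y$ and
outgoing amplitudes $SY$ match smoothly across all the rays. So $(f,g)$ is a
square-integrable solution of (\ref{free}), and
$f-K_\nu e^{-i\nu\varphi}a$ is in $H^1$ near the vertices.

It remains to prove completeness and the norm formula. Appendix B shows that
near the vertices an arbitrary zero mode has the form
\begin{equation}\label{local}
f=K_\nu(r)e^{-i\nu\varphi}a+O(1),\qquad
g=K_{1-\nu}(r)e^{i(1-\nu)\varphi}\tilde a+O(1),\qquad a,\tilde a\in V,
\end{equation}
and that
\begin{equation}\label{norm}
\|\psi\|^2=a^\dagger\frac{\pi^2}{\sin\pi\nu}\,\tilde a .
\end{equation}
A zero mode with $a=0$ therefore vanishes. The displayed singular terms are
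not in $H^1$, so for the mode (\ref{modes}) the vector $a$ in (\ref{local})
is the one we started from. The correspondence is thus a bijection. Appendix
B also shows that this mode has $\tilde a=a+R\Yin=Ja$, which finishes the
proof.

\section{Gauge Potential}

The inverse Nahm transform normally calls for an integral of the zero modes
over the dual torus. Here the matrix $J$ already contains the answer.

For all but finitely many $\xt$ the zeroes of $m$ are simple and avoid $\cP$.
There are then $N$ vertices $y_v$, locally holomorphic in $\xt$, and each
contributes one component $a_v$ to $a$. On the sheets at $y_v$ we take the
frames $e^{ix\cdot(z-z_v)}\sigma_j$, where $\sigma_j$ is a unit solution of
$(d+\hat A)\sigma_j=0$ that is locally independent of $x$. Then $U$ and $S$
are locally constant. The position enters only through $Z$ and through
\begin{equation}\label{chi}
\chi=e^{ix\cdot\Delta z}\chi^0,
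\end{equation}
where $\Delta z$ is the displacement along the diagonal and $\chi^0$ is a
locally constant phase. A derivative of $X$ costs a factor of order
$\cosh\theta$, so the series for $J$ may be differentiated term by term.
Write $d=\partial+\bar\partial$ with respect to $(\xp,\xt)$.

\medskip\noindent{\bf Theorem 2.} {\it In the gauge given by the components
$a_v$, the instanton is
\begin{equation}\label{potential}
A=B^{0,1}+J^{-1}B^{1,0}J+J^{-1}\partial J,
\end{equation}
where
\[
B^{1,0}=-\tfrac i2\,\bxp\,{\rm diag}(dy_v),\qquad
B^{0,1}=-\tfrac i2\,\xp\,{\rm diag}(d\bar y_v).
\]}

An anti-hermitian potential results on using the square root of the positive
matrix $\pi^2(\sin\pi\nu)^{-1}J$ as a gauge transformation. At the excluded
values of $\xt$ Theorem 1 still gives the zero modes, and the connection is
smooth by section 2.

To prove (\ref{potential}) we first find $A^{0,1}$. Let $\varrho$ be a fixed
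cut-off function that equals one near $y_v$. Put $\mu=0$ if $y_v$ is a zero
of $m$, and let $\mu$ be the corresponding eigenvalue of $\nu$ if it is a
bare flux. With components taken in the frame $\sigma$, define
\[
\Lambda_v(\psi)=\int d^2z\;M\,\bigl(\varrho\,m\psi_2
-2\psi_1\partial_{\bar y}\varrho\bigr),\qquad
M=e^{-i\xp\bar y/2}(y-y_v)^{\mu-1}.
\]
The integrand is single valued. The functional $\Lambda_v$ is bounded on
$L^2$ and depends holomorphically on $(\xp,\xt)$. If $\psi$ is a zero mode,
or is $D_1u$ with $u$ smooth and vanishing near $\cP$, then the first of
equations (\ref{weyl}) holds. The integrand is then
$-2\partial_{\bar y}(\varrho M\psi_1)$, so
\[
\Lambda_v(\psi)=2\pi e^{-i\xp\bar y_v/2}\lim_{y\to y_v}(y-y_v)^\mu\psi_1 .
\]
For $\psi=D_1u$ the limit is zero, and by continuity $\Lambda_v$ vanishes on
the whole range of $D_1$. For a zero mode we use (\ref{W}) and (\ref{local}).
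Up to a non-zero constant the limit is $h'(y_v)^{1/2}a_v$ at a zero of $m$,
and $m(y_v)^{1-\mu}a_v$ at a bare flux. In both cases $a_v$ is multiplied by
a non-vanishing holomorphic function.

Now let $\psi(x)$ be a smooth family of zero modes. The operator
$D_2^\dagger$ is holomorphic in $x$, so $D_2^\dagger\bar\partial\psi=0$.
Hence $(1-P)\bar\partial\psi$ lies in the range of $D_1$, and
\[
\Lambda_v(P\bar\partial\psi)=\Lambda_v(\bar\partial\psi)
=\bar\partial\bigl[\Lambda_v(\psi)\bigr].
\]
This shows that $P\bar\partial$ acts on $a$ as $\bar\partial+B^{0,1}$. The
connection also preserves the metric $H=\pi^2(\sin\pi\nu)^{-1}J$, which means
$\partial H=(A^{0,1})^\dagger H+HA^{1,0}$. Since $\sin\pi\nu$ is constant and
diagonal, solving for $A^{1,0}$ gives (\ref{potential}).

The action density follows by differentiation:
\begin{equation}\label{density}
\cL=-\tfrac12\Tr\,F_{\mu\nu}F_{\mu\nu}
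=8\,\Tr\bigl(F_{\xp\bxp}^2+F_{\xt\bxp}F_{\xp\bxt}\bigr).
\end{equation}
If $J$ is replaced by $1$, the potential becomes abelian, with
$F_{\xp\bxp}=0$ and $F_{\xt\bxp}=\frac i2\,{\rm diag}(dy_v/d\xt)$. Its
density is
\begin{equation}\label{ab}
\cL_{\rm ab}=2\sum_{h(y)=-\xt}\frac1{|h'(y)|^2}.
\end{equation}
Changing variables from $\xt$ to $y$ shows that (\ref{ab}) integrates to
$8\pi^2$, the action of one instanton.

\section{Gauge Group $SU(2)$}

The data of \cite{FP} have fluxes $\pm\kappa$, with $0<\kappa<1$, at two
distinct points $\pm\omega$, where $\omega=\omega_1+i\omega_2$. In our notation
\begin{equation}\label{su2}
\hat A=i\kappa\,d\,\im G,\qquad h=-i\bar\alpha\,G',\qquad
G(y)=\log\frac{\vartheta\bigl(\frac{L_1}{2\pi}(y+\omega)\bigr)}
{\vartheta\bigl(\frac{L_1}{2\pi}(y-\omega)\bigr)}
+\frac{iL_1L_2\omega_2}{\pi}\,y .
\end{equation}
Here $\vartheta$ is the odd Jacobi theta function for the periods $1$ and
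$iL_1/L_2$. For $\alpha\neq0$ the function $h$ is even and of degree two. Its
critical points are the four half-periods, and we denote the values of $-h$
there by $b_1,\dots,b_4$. These four \emph{branch points} in $\R^2$ are
distinct and proportional to $\bar\alpha$.

For $\xt\neq b_i$ there are two vertices, $y_1$ and $y_2=-y_1$, and so four
sheets and four strips. The two poles have opposite residues. All upward rays
therefore end at one of them and all downward rays at the other. Going round
the first pole, we label the sheets modulo four so that strip $j$ lies
between sheets $j$ and $j+1$. The strips must also form a single cycle round
the second pole. This forces sheets $1,3$ to belong to one vertex and sheets
$2,4$ to the other, since a strip with both sheets at the same vertex would
form a cycle by itself.

Take $\sigma=e^{-i\kappa\,\im G}$, with one branch of $G$ at each vertex. Then
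$U$ is the permutation $(13)(24)$, and $\nu=\frac12\Pi$ with
$\Pi=\frac12(1-U)$. The ingredients of the solution are
\begin{equation}\label{su2data}
\begin{gathered}
S(k)=(1-\Pi)+\Pi\begin{pmatrix}-\tanh\pi k&-{\rm sech}\,\pi k\\
-{\rm sech}\,\pi k&\tanh\pi k\end{pmatrix},\\
Z_j=e^{i\beta}\bigl(\xt\Delta_jy-i\bar\alpha\,\Delta_jG\bigr),\qquad
\chi_j=e^{ix\cdot\Delta_jz-i\kappa\,\im G_j}.
\end{gathered}
\end{equation}
The symbol $\Delta_j$ denotes the change along the $j$-th diagonal. The
constant $G_j$ is the amount by which $G$, continued along that diagonal,
exceeds the chosen branch at its end. As convolution kernels in
$t=\theta-\theta'$, the multipliers ${\rm sech}\,\pi k$ and $\tanh\pi k$ are
$1/(2\pi\cosh\frac t2)$ and the principal value of $i/(2\pi\sinh\frac t2)$.
In the basis $(1,0,-1,0)/\sqrt2$, $(0,1,0,-1)/\sqrt2$ of $V$ the term $l=0$
of (\ref{J}) is off-diagonal, and
\begin{equation}\label{first}
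J_{21}=-\frac i\pi\Bigl[\chi_1K_0(|Z_1|)+\bar\chi_2K_0(|Z_2|)
+\chi_3K_0(|Z_3|)+\bar\chi_4K_0(|Z_4|)\Bigr]+\dots
\end{equation}
The term with index $l$ is a sum over walks of $l+1$ steps along the
diagonals.

As an example take $\omega_1=\pi/2L_1$, $\omega_2=\pi/2L_2$, the main case
plotted in \cite{FP}, and $\xt=0$. Choose $\beta$ so that
$dW=i|\alpha|\,dG$. The vertical curves are then the gradient lines of
$\re G$. This function is symmetric under reflection in the lines
$z_1=\pm\omega_1$ and $z_2=\pm\omega_2$. These lines cut the dual torus into
four rectangles, whose corners are the two poles and the two vertices. The
rectangles are the four strips, and by symmetry each has width
$\delta=\pi|\alpha|/2$. The same homotopy classes of diagonals serve for
nearby $\xt$.

The radial instantons are limits of the solutions found here. On a small disc
about either flux, Fourier expansion in the angle gives the Hardy inequality
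\cite{LW}
\[
\int d^2z\,|\nabla u|^2\geq\min(\kappa,1-\kappa)^2
\int d^2z\,\frac{|u|^2}{|y\mp\omega|^2}.
\]
Together with $|\nabla u|\geq|d|u||$ it gives a positive lower bound in
(\ref{gap}) at $\alpha=0$, for every $x$. It also gives
$\|hu\|\leq C|\alpha|\,\|D_1u\|$, with $D_1$ taken at $\alpha=0$. The argument
of section 2 then shows that $P$ is real analytic jointly in $x$ and $\alpha$,
including $\alpha=0$. In particular the action density at $\alpha=0$ differs
from (\ref{density}) by $O(|\alpha|)$, uniformly on compact subsets of
$\T^2\times\R^2$.

\section{Constituents}

We now let $\lambda=|\alpha|$ become large, keeping the other parameters and
the phase of $\alpha$ fixed. Comparing poles and zeroes shows that
$h'^2=-\bar\alpha^{-2}\prod_i(h+b_i)$, so (\ref{ab}) becomes
\begin{equation}\label{quartic}
\cL_{\rm ab}=\frac{4|\alpha|^2}{\prod_{i=1}^4|\xt-b_i|}.
\end{equation}
This falls off with the fourth power of the distance, as anticipated in
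\cite{FP} and in keeping with \cite{BJ}. It is singular at the branch points.
There one of the strips becomes thin, and its contributions to $J$ must be
summed to all orders.

The sum involves the function $w(\ell)$ defined by
\begin{equation}\label{w}
e^{w}=\frac{\det(1+\cK)}{\det(1-\cK)},\qquad
\cK(\theta,\theta')=\frac{e^{-\ell(\cosh\theta+\cosh\theta')/2}}
{4\pi\cosh\frac12(\theta-\theta')}.
\end{equation}
It is a Painlev\'e III transcendent. By \cite{MTW,TW,Wi} it satisfies
\begin{equation}\label{piii}
w''+\frac{w'}\ell=\frac12\sinh2w,\qquad
e^{-w}\sim\frac{\Gamma(\frac13)}{2\,\Gamma(\frac23)}\,\ell^{1/3}
\quad(\ell\to0),
\end{equation}
and $w\sim K_0(\ell)/\pi$ at infinity. The same function describes the
vicinity of a branch point in two-dimensional Hitchin systems
\cite{CV2,GMN,MSWW}.

Let $b$ be one of the branch points and $y_*$ the corresponding half-period.
For $\xt$ near $b$ write the vertices as $y_*\pm u(\xt)$, and set
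$\ell=\bigl|\int_{y_*-u}^{y_*+u}m\,dy\bigr|$.

\medskip\noindent{\bf Theorem 3.} {\it Fix $C>0$ and a sufficiently small
$\epsilon>0$. There is a $c>0$ such that the following hold as
$\lambda\to\infty$, uniformly in $\xp$.

(i) If $|\xt|\leq C\lambda$ and $|\xt-b_i|\geq\epsilon\lambda$ for all $i$,
then $\cL=\cL_{\rm ab}+O(e^{-c\lambda})$.

(ii) If $\lambda^{-2}\leq|\xt-b|\leq\epsilon\lambda$, then
\begin{equation}\label{core}
\cL=4|u|^4\sinh^22w+2\sum_\pm e^{\pm2w}
\bigl|\partial_{\xt}u\pm2u\,\partial_{\xt}w\bigr|^2+O(e^{-c\lambda}).
\end{equation}

(iii) If $|\xt-b|\leq\lambda^{-2}$, then
\begin{equation}\label{peak}
\cL=\Bigl(\gamma^2+\frac8\gamma+o(1)\Bigr)\,|h''(y_*)|^{-4/3},\qquad
\gamma=12^{2/3}\,\frac{\Gamma(\frac23)^2}{\Gamma(\frac13)^2}.
\end{equation}}

For (i), note that at fixed $\xt/\lambda$ the strips do not depend on
$\lambda$, while their periods are proportional to it. The allowed values of
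$\xt/\lambda$ form a compact set. We cover it by finitely many
neighbourhoods, each with one admissible angle and with
$\delta\geq{\rm const}\cdot\lambda$. By the estimates of section 4, $J-1$ and
its derivatives are then exponentially small.

For (ii), appendix C shows that three of the strips contribute
$O(e^{-c\lambda})$ and that the fourth sums to
\begin{equation}\label{J0}
J_0=\exp\left[w\begin{pmatrix}0&i\bar\chi\\-i\chi&0\end{pmatrix}\right].
\end{equation}
The gauge transformation ${\rm diag}(e^{ix\cdot z_v})$, combined with
constant phases, turns this into $e^{w\tau_1}$, where the $\tau_i$ are Pauli
matrices. Apart from a flat $U(1)$ term, (\ref{potential}) becomes
\[
A_{\bxp}=\tfrac i2u\,\tau_3,\qquad
A_{\xp}=\tfrac i2\bar u\,\tau_3e^{2w\tau_1},\qquad
A_{\xt}=\partial_{\xt}w\;\tau_1,\qquad A_{\bxt}=0 .
\]
The field strengths are
\begin{gather*}
F_{\xp\bxp}=\tfrac12|u|^2\sinh2w\;\tau_1,\qquad
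F_{\xt\bxp}=\tfrac i2\bigl(\partial_{\xt}u+2u\,\partial_{\xt}w\,\tau_1\bigr)\tau_3,\\
F_{\xp\bxt}=-\tfrac i2\tau_3\bigl(\partial_{\bxt}\bar u
+2\bar u\,\partial_{\bxt}w\,\tau_1\bigr)e^{2w\tau_1},
\end{gather*}
and (\ref{density}) gives (\ref{core}). There is a useful check here. Since
$|dZ/d\xt|=2|u|$, we have $F_{\xt\bxt}=-|u|^2(w''+w'/\ell)\tau_1$.
Self-duality of the summed series is therefore exactly the differential
equation in (\ref{piii}).

For (iii), first take $|\xt-b|=\lambda^{-2}$ and write $h''=h''(y_*)$, which
is of order $\lambda$. Up to relative errors $O(\lambda^{-3})$,
\[
u^2=-\frac{2(\xt-b)}{h''},\quad u\,\partial_{\xt}u=-\frac1{h''},\quad
\ell=\tfrac23|h''||u|^3,\quad
2u\,\partial_{\xt}w=3\ell w'\,\partial_{\xt}u .
\]
Thus $\ell$ is of order $\lambda^{-7/2}$, and (\ref{piii}) gives
$|u|^2e^{2w}\sim\gamma|h''|^{-2/3}$. It also gives $(\ell w')'=O(\ell^{1/3})$,
so that $3\ell w'=-1+O(\ell^{4/3})$. The first term of (\ref{core}) is then
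asymptotic to $\gamma^2|h''|^{-4/3}$, and the term with the lower sign to
$8\gamma^{-1}|h''|^{-4/3}$. The term with the upper sign is
$O(\lambda^{-8/3})$. Finally, the constant $\epsilon_0$ in (\ref{gap}) does not
decrease with $\lambda$ at fixed $\xt/\lambda$. By section 2 the gradient of
$\cL$ is bounded uniformly in $\lambda$. So $\cL$ varies by $O(\lambda^{-2})$
across the disc, and (\ref{peak}) follows.

A large Higgs residue therefore leads to a different picture from that of
\cite{FP}. In the region covered by the theorem the action density is
independent of $x_1$, $x_2$ and $\kappa$ up to exponentially small terms
(inside the tiny discs of (iii) we have shown this only to leading order).
It consists of an abelian cloud of radius $\sim|\alpha|$ and height
$\sim|\alpha|^{-2}$, in which sit four non-abelian sheets wrapping the torus.
These vortex-like cores have radius $\sim|\alpha|^{1/3}$ and height
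$\sim|\alpha|^{-4/3}$. They dominate the density, but their share of the
total action is only of order $|\alpha|^{-2/3}$.

\section{Outlook}

We have obtained the zero modes and the gauge field of all non-radial charge
one doubly periodic instantons as convergent series. The input is a finite
list of elliptic integrals and holonomies, one pair for each strip.

For $SU(2)$ the four widths add up to at most $2\pi|\alpha|$. The bound
(\ref{bound}) therefore weakens as $\alpha\to0$, and the radial solutions are
reached only as a limit. To follow the four vortex cores into the two
instanton cores of \cite{FP}, or into the monopole chain of \cite{HT}, one
would want to resum the walks that wind round a pole. The single strip result
(\ref{w}) also suggests looking for a determinant formula for the full action
density, like the one known for calorons \cite{KvB}. At higher charge the
Nahm data are non-abelian, and the map (\ref{W}) is no longer available.

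\appendix

\section{Scattering at a Vertex}

Put $W=s+it$ and $f^+[p]=\int d\theta\,p(\theta)e_\theta(W)$. This is a
Fourier integral in $t$ with momentum $\sinh\theta$. Plancherel's theorem
gives
\[
\int_{s>0}d^2W\,\bigl(|f^+|^2+|\partial_sf^+|^2+|\partial_tf^+|^2\bigr)
=2\pi\int d\theta\,|p|^2 .
\]
It shows equally that the values of $f^+$ and $\partial_sf^+$ on $s=0$ depend
continuously on $p\in L^2$, as elements of $H^{1/2}(\R)$ and $H^{-1/2}(\R)$.
The same holds for $f^-[q]=\int d\theta\,q(\theta)e_\theta(-W)$ on $s<0$.

We must show that values and normal derivatives match on the rays when the
outgoing amplitudes are $S$ times the incoming ones. By the continuity just
noted, it suffices to do so for amplitudes whose Fourier transforms have
compact support, and hence for a single mode $e^{ik\theta}$. By
(\ref{bessel}), at $W=\pm ir$
\[
f^+[e^{ik\theta}]=2K_{ik}(r)e^{\mp\pi k/2},\qquad
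f^-[e^{ik\theta}]=2K_{ik}(r)e^{\pm\pi k/2}.
\]
On both waves $\partial_\varphi$ acts as multiplication by $-k$, so the normal
derivatives match if the values do. On the upward rays the values on the two
sides must be equal. On the downward rays (\ref{U}) requires the value on the
right to be $U$ times the value on the left. The conditions are
\[
p^{\rm out}+e^{\pi k}q^{\rm in}=p^{\rm in}+e^{\pi k}q^{\rm out},\qquad
e^{\pi k}p^{\rm out}+q^{\rm in}=U\bigl(e^{\pi k}p^{\rm in}+q^{\rm out}\bigr),
\]
and their solution is (\ref{S}). The glued function is a weak solution of
$4\partial_W\partial_{\bar W}f=f$ away from the vertices. By elliptic
regularity it is smooth there.

\section{Computation of the Norm}

Near the vertices we work in an eigenspace of $\nu$ and expand in the angle.
By (\ref{U}), $f$ is a sum of terms $I_{|\mu|}(r)e^{-i\mu\varphi}$ and
$K_\mu(r)e^{-i\mu\varphi}$ with $\mu\in\nu+\mathbb{Z}$. The terms of the first
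kind sum to a function that is bounded and in $H^1$ near $r=0$. For the
second kind,
\[
-2\partial_{\bar W}\bigl(K_\mu e^{-i\mu\varphi}\bigr)
=K_{\mu-1}e^{-i(\mu-1)\varphi}.
\]
Square integrability of $f$ and $g$ requires $|\mu|<1$ and $|\mu-1|<1$, which
leaves only $\mu=\nu\neq0$. Exchanging the roles of $f$ and $g$ gives the
other half of (\ref{local}).

By (\ref{free}), $|f|^2+|g|^2=-2\partial_W(\bar fg)$. The poles give no
boundary term, because they are infinitely far away and $\bar fg$ is
integrable. The vertices give
\[
\|\psi\|^2=\lim_{r\to0}\,r\int_{-\pi/2}^{3\pi/2}d\varphi\,e^{-i\varphi}f^\dagger g
=2\pi\lim_{r\to0}\,a^\dagger\,rK_\nu(r)K_{1-\nu}(r)\,\tilde a .
\]
Since $rK_\nu K_{1-\nu}\to\frac12\Gamma(\nu)\Gamma(1-\nu)=\pi/(2\sin\pi\nu)$,
this is (\ref{norm}).

We now find $\tilde a$ for the mode (\ref{modes}), in an eigenspace with
$0<\nu<1$. Because $\Yin=X\Yout$, the amplitude $\Yin$ stays in $L^2$ after
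multiplication by any exponential of $\theta$. Its Fourier transform
$\hat Y(k)=\frac1{2\pi}\int d\theta\,e^{-ik\theta}\Yin$ is therefore entire,
with $L^2$ norms on horizontal lines that are locally bounded in $\im k$. In
\[
(S\Yin)(\theta)=\int dk\,e^{ik\theta}S(k)\hat Y(k)
\]
we move the contour to $\im k=1$, where $S(k)$ is bounded. One pole is
crossed, at $k=i\nu$. Its contribution to the first component is
\[
i(U-1)\,e^{-\nu\theta}\bigl[\hat p(i\nu)+e^{-i\pi\nu}\hat q(i\nu)\bigr]
=\tfrac12e^{-\nu\theta}R\Yin .
\]
Hence
\[
p^{\rm out}=\tfrac12e^{-\nu\theta}\bigl(a+R\Yin\bigr)+e^{-\theta}p_0(\theta),
\qquad p_0\in L^2 .
\]
The operator $-2\partial_{\bar W}$ multiplies this amplitude by $e^\theta$,
and the incoming wave is smooth at the vertex. By (\ref{bessel}) and appendix
A, on the right half of the sheets $g$ differs from
$K_{1-\nu}e^{i(1-\nu)\varphi}(a+R\Yin)$ by a function that is in $H^1$ near
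the vertex. Comparison with (\ref{local}) gives $\tilde a=a+R\Yin$.

\section{The Thin Strip}

We first describe the strips near a branch point. At $\xt=b$ there is a
single vertex with three sheets. An admissible angle gives six rays and three
strips, whose widths are proportional to $\lambda$. Choose two such angles
that differ modulo $\pi$. For $\xt\neq b$ let $Z$ be the period of the short
path between $y_*-u$ and $y_*+u$, so that $|Z|=\ell$. For at least one of the
two angles, and a suitable orientation of the path,
$\re Z\geq{\rm const}\cdot\ell$. We use that angle.

In a fixed small disc about $y_*$ there is a holomorphic coordinate $\zeta$
in which $W/\lambda=\frac13\zeta^3-\eta\zeta+{\rm const}$, with $\eta\to0$ as
$(\xt-b)/\lambda\to0$ \cite{CFU}. The cubic has eight rays, which cut the
$\zeta$ plane into six half-planes and one strip of period $Z$. For small
$\epsilon$ these rays leave the disc close to the six rays of $\xt=b$, and by
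continuity they follow them into the poles. So there is one strip of period
$Z$, and the widths of the other three are at least ${\rm const}\cdot\lambda$.

Split $X=X_0+X_1$ accordingly, and let $J_0$ be the series (\ref{J}) with
$X_0$ in place of $X$. Every term of $J-J_0$ contains a factor $X_1$, which
is exponentially small together with its derivatives, also when it stands
next to $E$ or $R$. In the range (ii) we have
$\delta\geq{\rm const}\cdot\lambda^{-7/2}$. Hence $(1-e^{-\delta})^{-1}$, the
norms of $XE$ and $RX$, and the first two derivatives of $X$, $XE$, $RX$ and
$u$ are all bounded by powers of $\lambda$. So is $J_0^{-1}$, by (\ref{J0})
and (\ref{piii}). Replacing $J$ by $J_0$ thus changes $\cL$ by
$O(e^{-c\lambda})$.

It remains to derive (\ref{J0}). Let the thin strip join sheets $1$ and $2$.
With $X_0$ a wave can only be reflected back and forth across it. As
$\Pi_{jj}=\frac12$, each reflection has the kernel
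$-1/(4\pi\cosh\frac12(\theta-\theta'))$. Inserting (\ref{X}) and (\ref{ER}),
\[
J_0=1+\sum_{l\geq1}Q_l\begin{pmatrix}0&i\bar\chi\\-i\chi&0\end{pmatrix}^{l},
\qquad
Q_l=\frac1{2\pi}\int d^l\theta\;
\frac{e^{(\theta_l-\theta_1)/2}\prod_{i=1}^le_{\theta_i}(Z)}
{\prod_{i=1}^{l-1}4\pi\cosh\frac12(\theta_{i+1}-\theta_i)} .
\]
Shifting all the $\theta_i$ by $i\arg Z$ replaces $Z$ by $\ell$. Thus
$Q_l=\langle v_+,\cK^{l-1}v_-\rangle$ with
$v_\pm=(2\pi)^{-1/2}e^{(\pm\theta-\ell\cosh\theta)/2}$, and
$\|\cK\|\leq\frac12$. The kernel $\cK'=e^{\theta'-\theta}\cK$ has the same
Fredholm determinants as $\cK$, and $\cK+\cK'$ is the rank one kernel
$v_-(\theta)v_+(\theta')$. Therefore
\[
e^{\pm w}=\frac{\det(1\pm\cK')}{\det(1\mp\cK)}
=1\pm\langle v_+,(1\mp\cK)^{-1}v_-\rangle=1+\sum_{l\geq1}(\pm1)^lQ_l .
\]
The matrix appearing in $J_0$ has eigenvalues $\pm1$, so this is (\ref{J0}).

\end{document}
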